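\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\Ga{\Gamma}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\ph{\varphi}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\renewcommand\Re{\operatorname{Re}}

\title{Classification of the Fractional Integrals\\
which Transmute Hypergeometric Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koornwinder listed eight weighted fractional integrals which transmute one Gauss hypergeometric operator into another. We ask for all such transforms, allowing any weights with rational logarithmic derivative. For irreducible operators and non-integer order they correspond exactly to the solutions of explicit finite linear systems. Besides the known transforms there are nine infinite families with polynomial factors in the weights. In these families the parameters $a,b,c$ are free and the order is an algebraic function of them. For algebraically independent $a,b,c$ there are no others. For weights $y^p(1-y)^q$ we give the full list for all irreducible operators, also in the case of $n$-th derivatives with $n\ge2$: exactly two families have to be added. We also give the resulting fractional integral and generalized Stieltjes transform formulas for Kummer's six solutions.
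\end{abstract}

\section{Introduction}

The starting point of this paper is Bateman's formula \cite{Ba} for the Gauss function $F={}_2F_1$:
\begin{equation}\label{bateman}
\int_0^x y^{c-1}F(a,b;c;y)\frac{(x-y)^{\mu-1}}{\Ga(\mu)}\,dy
=\frac{\Ga(c)}{\Ga(c+\mu)}\,x^{c+\mu-1}F(a,b;c+\mu;x).
\end{equation}
Askey \& Fitch \cite{AF} gave several companions of it. Koornwinder \cite{Ko} completed these to a list of eight, one for each classical $n$-th derivative formula \cite[\S15.5]{DLMF}. He showed that each of them comes from a kernel identity
\begin{equation}\label{kernel}
L_{a',b',c';x}\left(\frac{u(y)}{v(x)}(x-y)^{\mu-1}\right)
=L_{1-a,1-b,2-c;y}\left(g(x,y)\frac{u(y)}{v(x)}(x-y)^{\mu-1}\right).
\end{equation}
Here
\[
L_{a,b,c;y}=y(1-y)\partial_y^2+\big(c-(a+b+1)y\big)\partial_y-ab,
\]
and $L_{1-a,1-b,2-c}$ is the formal adjoint of $L_{a,b,c}$. In \cite{Ko} the weights $u,v$ have the form $y^p(1-y)^q$, and $g$ is $1$, $y/x$ or $(1-y)/(1-x)$. Integration by parts turns \eqref{kernel} into a transmutation property $L_{a',b',c'}A=BL_{a,b,c}$ of two integral operators. This one identity accounts for the fractional integrals and the generalized Stieltjes transforms of all six Kummer solutions.

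We study \eqref{kernel} in general. The weights may be any functions with rational logarithmic derivative, and $g$ may be any rational function. Both hypergeometric operators are assumed to be irreducible. This setting covers every individual formula of the shape \eqref{bateman} with such weights and $\mu\notin\ZZ$, and every Stieltjes analogue, because a single formula already implies \eqref{kernel} (Lemma~\ref{suff}).

It will turn out that, up to Kummer's symmetries, every solution of \eqref{kernel} with $\mu\notin\ZZ$ corresponds to a formula
\begin{multline}\label{main}
\int_0^x y^{a-d-\mu-1}R(y)F(a,b;c;y)\frac{(x-y)^{\mu-1}}{\Ga(\mu)}\,dy\\
=\frac{\Ga(a-d-\mu)}{\Ga(a-d)}\,x^{a-d-1}S(x)F(a-\mu+i,b+j;c;x).
\end{multline}
Here $d,i,j$ are integers, and $R,S$ are polynomials of degree at most $d$ and $d+i$ with $R(0)=S(0)=1$. An explicit finite linear system for $R,S$ is necessary and sufficient (Theorem~\ref{normal}). The whole list in \cite{Ko} is the case $d=i=j=0$. Our main results about the other cases are as follows.
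\begin{itemize}
\item Let $a,b,c$ be algebraically independent over $\QQ$, and let $d,d+i\ge1$. Then a transmutation of type \eqref{main} exists \emph{if and only if} $i,j\in\{-1,0,1\}$ and
\begin{equation}\label{order}
\frac{(a-\mu-d)_{d+i}\,(b)_j}{(a-d)_d}
=\frac{(a-c+1-\mu-d)_{d+i}\,(b-c+1)_j}{(a-c+1-d)_d}.
\end{equation}
Together with Koornwinder's list, these nine infinite families give all solutions of non-integer order (Theorem~\ref{generic}). The families also exist for special parameters, under explicit inequations (Theorem~\ref{exist}).
\item For all irreducible parameters, Koornwinder's transforms are the only ones whose order can be chosen freely (Corollary~\ref{free}).
\item Within the class of weights $y^p(1-y)^q$ there are, for all irreducible parameters, exactly two further families. The same is true for $n$-th derivative formulas with $n\ge2$ (Theorem~\ref{power}).
\end{itemize}
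For special $a,b,c$ larger shifts $i,j$ can occur (Remark~\ref{special}). Theorem~\ref{normal} gives exact equations for these cases, but we do not enumerate their solutions.

The Euler transform of a general Fuchsian equation is described by Katz's middle convolution \cite{Ka}, see also Dettweiler \& Reiter \cite{DR} and Oshima \cite{Os}. The rank count in Lemma~\ref{structure} is Katz's, and the transfer of differential operators in Section~\ref{prelim} is the classical device on which \cite{Os} is built. The rank count fixes the exponents only modulo integers. After integer shifts the transformed equation in general has apparent singularities, and our problem is to decide when it is hypergeometric again. Euler transforms of Heun's equation, including cases with an apparent singularity, are treated by Takemura \cite{Ta}.

Derezi\'nski \cite{De} relates the classical first order operators to the roots of $\mathfrak{so}(6)$. Their integer and fractional powers were applied to Legendre and Jacobi functions by Durand \cite{Du} and Cohl \& Costas-Santos \cite{CC}. Further differentiation identities are in Motohashi \cite{Mo}. Hypergeometric transformations with nonlinearly constrained parameters were found by Maier \cite{Ma} and Miller \& Paris \cite{MP}. The series identity behind our simplest example \eqref{exII} is an elementary contiguous relation of the kind which occurs there.

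The paper is organized as follows. Section~\ref{prelim} fixes notation, and Section~\ref{examples} shows the mechanism in three examples. Section~\ref{secnormal} derives the normal form \eqref{main}. The nine families are treated in Section~\ref{secnine} and power weights in Section~\ref{secpower}. Section~\ref{secsix} gives the action on the six solutions.

\section{Preliminaries on hypergeometric spaces and kernels}\label{prelim}

We write $(z)_m=\Ga(z+m)/\Ga(z)$ for all $m\in\ZZ$, and $\theta=y\partial_y$ or $x\partial_x$. Primes never denote derivatives.

\subsection{Hypergeometric spaces}

Let $V(a,b,c)$ be the solution space of $L_{a,b,c}$. Its monodromy is irreducible if and only if
\begin{equation}\label{irr}
a,\ b,\ c-a,\ c-b\notin\ZZ.
\end{equation}
A \emph{weight} is a nonzero function with rational logarithmic derivative. A \emph{power weight} is one of the form $y^p(1-y)^q$. Throughout the paper
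\[
U=uV(a,b,c),\qquad U'=vV(a',b',c'),
\]
where $u,v$ are weights and \emph{both parameter triples satisfy \eqref{irr}}. Let $M,M'$ be the monic second order operators with rational coefficients which annihilate $U,U'$.

Irreducibility has three consequences which we use often. The analytic continuations of a nonzero $\ph\in U$ span $U$. An operator with rational coefficients which annihilates $\ph$ annihilates $U$, and is divisible on the right by $M$. The local monodromy of $U$ at $0$, $1$ or $\infty$ is never scalar.

The presentation of $U$ is not unique, because
\begin{equation}\label{relabel}
V(a,b,c)=y^{1-c}V(a-c+1,b-c+1,2-c)=(1-y)^{c-a-b}V(c-a,c-b,c)=V(b,a,c).
\end{equation}
So at each singular point we may decide which of the two exponents is listed first.

\subsection{Fractional integrals}

Put $K_\mu=(x-y)^{\mu-1}/\Ga(\mu)$ and $I^\mu\ph(x)=\int_0^x\ph(y)K_\mu\,dy$. Then
\begin{equation}\label{termwise}
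I^\mu y^\tau=\frac{\Ga(\tau+1)}{\Ga(\tau+\mu+1)}\,x^{\tau+\mu}.
\end{equation}
On series $\sum_{n\ge0}f_ny^{\tau+n}$ with $\tau\notin\ZZ$ we define $I^\mu$ termwise by \eqref{termwise}, for all $\mu$. Logarithmic terms are handled by differentiation in $\tau$. This agrees with the integral if $\Re\mu>0$ and $\Re\tau>-1$, and formulas such as \eqref{main} are read in this sense. The map $I^\mu$ is injective if also $\tau+\mu\notin\ZZ$.

We have $\partial_xK_\mu=K_{\mu-1}=-\partial_yK_\mu$ and $xK_\mu=yK_\mu+\mu K_{\mu+1}$. Let $P'$ be a linear combination of operators $x^p\partial_x^q$ with $p-q\le m$. These rules give a differential operator $Q$, with coefficients polynomial in $y$ and $\mu$, such that
\begin{equation}\label{transfer}
P'_xK_\mu=Q_y^*K_{\mu+m},\qquad\text{and hence}\qquad P'I^\mu=I^{\mu+m}Q.
\end{equation}
The star denotes the formal adjoint. We call $Q$ a \emph{transfer} of $M'$ if $P'$ is a nonzero polynomial times~$M'$.

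\subsection{Transmutations}

For $\mu\notin\ZZ$ we call $(U,U',\mu)$ a \emph{transmutation} if \eqref{kernel} holds for some rational $g$. Equivalently, $M'_xK_\mu=M_y^*(gK_\mu)$ for some other rational $g$. By Lagrange's identity this means that there are rational functions $g_0,g_1$ of $x,y$ with
\begin{equation}\label{exact}
\ph(y)\,M'_xK_\mu=\partial_y\big((g_0\ph+g_1\partial_y\ph)K_\mu\big)\qquad(\ph\in U).
\end{equation}
Substitute a M\"obius map $\sigma(z)=(\alpha z+\beta)/(\gamma z+\delta)$ for both $x$ and $y$. Then \eqref{exact} is preserved if $U,U'$ are replaced by
\begin{equation}\label{moebius}
(\gamma y+\delta)^{-\mu-1}\,U\circ\sigma,\qquad(\gamma x+\delta)^{\mu-1}\,U'\circ\sigma.
\end{equation}
The local exponents of the differential forms $\ph(y)K_\mu\,dy$ are preserved as well. Two triples are \emph{equivalent} if they are related by a map $\sigma$ which permutes $0,1,\infty$.

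A transmutation is \emph{classical} if it is equivalent to
\[
\big(y^{a-\mu-1}V(a,b,c),\ x^{a-1}V(a-\mu,b,c),\ \mu\big).
\]
This is the case $a-$ of \cite{Ko}. All cases in \cite{Ko} are classical, since in each of them $u$ is a power weight and the forms have an exponent $0$ at two of the points $0,1,\infty$.

\section{The mechanism in three examples}\label{examples}

In this section the parameters are generic subject to the stated constraints.

\paragraph{First example.} If $c\mu+(c-a)(c-b)=0$, then
\begin{equation}\label{exII}
I^\mu\big(y^cF(a,b;c;y)\big)=\frac{\Ga(c+1)}{\Ga(c+\mu+1)}\,x^{c+\mu}(1-x)F(a+1,b+1;c+\mu+1;x).
\end{equation}
Indeed, remove the gamma factor and $(a)_n(b)_n/((c+\mu+1)_n\,n!)$ from the coefficient of $x^{c+\mu+n}$. What remains is $1+n/c$ on the left and $1+n(a+b-c-\mu)/(ab)$ on the right.

\paragraph{Second example.} If $c(c+\mu)=a(a-1)$, then
\begin{equation}\label{exIII}
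I^\mu\big(y^c(1-y)F(a,1-a;c;y)\big)=\frac{\Ga(c+1)}{\Ga(c+\mu+1)}\,x^{c+\mu}(1-x)F(a,1-a;c+\mu;x).
\end{equation}
To see this, put $c'=c+\mu$. The coefficient of $y^n$ in $(1-y)F(a,1-a;c;y)$ is
\[
-\frac{(a)_{n-1}(1-a)_{n-1}}{n!}\,\frac{c\,(c'+n)}{(c)_n}.
\]
Multiplication by $(c+1)_n/(c'+1)_n$ interchanges $c$ and $c'$ in this expression.

\paragraph{Third example.} If $\mu(\mu-1)=(a-1)(a-c)$, then
\begin{multline}\label{exlin}
I^\mu\left(y^{a-\mu-2}\Big(1-\frac{a-b-\mu}{2a-c-2\mu}\,y\Big)F(a,b;c;y)\right)\\
=\frac{\Ga(a-\mu-1)}{\Ga(a-1)}\,x^{a-2}(1-x)F(a-\mu+1,b;c;x).
\end{multline}
Write the linear factor as $1+R_1y$, and put $s=a-1$, $s'=s-\mu$. Comparison of coefficients reduces \eqref{exlin} to
\[
(n+s)(n+b-1)+R_1n(n+c-1)=\frac{s\,(n+s')}{s'(s'+1)}\big((n+s'+1)(n+b-1)-n(n+c-1)\big).
\]
Both sides are quadratic in $n$. They agree at $n=0$, and the constraint on $\mu$ says that they agree at $n=1-c$. The value of $R_1$ makes the leading coefficients equal.

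This is the general pattern. The second exponent $1-c$ at the origin imposes one equation on $\mu$, and the coefficients of the weights absorb the remaining conditions.

\section{The normal form of a transmutation}\label{secnormal}

In this section $\mu\notin\ZZ$.

\subsection{One formula implies the kernel identity}

\begin{Lemma}\label{suff}
If $QU=0$ for some transfer $Q$ of $M'$, then $(U,U',\mu)$ is a transmutation. It is also a transmutation if there are $0\ne\ph\in U$ and $\psi\in U'$ related in one of the following ways:
\begin{enumerate}
\item[\rm(a)] $\psi=I^\mu\ph$, where $\ph$ is $y^\tau$ times a power series and $\tau,\tau+\mu\notin\ZZ$;
\item[\rm(b)] $\psi(x)=\int_t^x\ph K_\mu\,dy$ for $x$ in a real interval with endpoint $t$;
\item[\rm(c)] $\psi(x)=\int_{t_1}^{t_2}\ph K_\mu\,dy$ for $x$ in a real interval outside $[t_1,t_2]$.
\end{enumerate}
In {\rm(b)} and {\rm(c)} the integral is taken over a real interval, possibly unbounded, on whose interior $\ph$ is analytic, and it is assumed to converge absolutely.
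\end{Lemma}

\begin{proof}
If $QU=0$ then $Q=Q_1M$. So $P'_xK_\mu=M_y^*(Q_1^*K_{\mu+m})$, and $Q_1^*K_{\mu+m}$ is a rational multiple of $K_\mu$. This proves the first statement. For the others it is enough to show that $Q\ph=0$.

In case (a) we have $I^{\mu+m}Q\ph=P'\psi=0$, and $I^{\mu+m}$ is injective.

In the other cases, make the integration interval bounded by a real substitution \eqref{moebius}. Extend $\ph$ by zero to an integrable function $\ph_+$. In case (b) we may assume $x>t$, and we extend $\psi$ by zero to $\psi_+$. Near $t$ the distribution $P'\psi_+$ is supported at $t$. It vanishes after we multiply $P'$ by a high power of $x-t$. Now \eqref{transfer} also holds for distributions, so $(Q\ph_+)*x_+^{\mu+m-1}=0$ near $t$. Convolution with $x_+^{-\mu-m-1}$ gives $Q\ph_+=0$ near $t$.

In case (c) the compactly supported distribution $Q\ph_+$ annihilates $(x-y)^{\mu+m-1}$ for $x$ in an interval, hence for all large $x$. Expansion at $x=\infty$ shows that all its moments vanish. So it is zero.
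\end{proof}

\subsection{The singularities of the weight}

Let $\Sigma\subset\PP^1$ consist of $0,1,\infty$ and the zeros and singularities of $u$ and $v$. For $x\notin\Sigma$, a \emph{cycle} is a finite sum of paths in $\PP^1\setminus(\Sigma\cup\{x\})$, each carrying a branch of a form $\ph K_\mu\,dy$ with $\ph\in U$, whose total boundary is zero. The integral over a cycle, as a function of $x$, is a \emph{period}. Cycles can be deformed with $x$, so the space $\Pi$ of periods is stable under monodromy. For $t\in\Sigma$ let $T_t$ be the monodromy of the two-dimensional space of forms as $y$ goes round $t$. Put $\rho_t=\operatorname{rank}(T_t-1)$.

\begin{Lemma}\label{structure}
Let $(U,U',\mu)$ be a transmutation. Then:
\begin{enumerate}
\item[\rm(a)] A form $\ph K_\mu\,dy$ which is single-valued near $t\in\Sigma$ is holomorphic at $t$.
\item[\rm(b)] The weight $u$ is a product of powers of linear functions.
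\item[\rm(c)] We have $\Pi=U'$. The triple $(\rho_0,\rho_1,\rho_\infty)$ is a permutation of $(2,1,1)$, and all other $\rho_t$ are zero.
\item[\rm(d)] We have $QU=0$ for every transfer $Q$ of $M'$.
\end{enumerate}
In particular $U'$ is determined by $U$ and $\mu$.
\end{Lemma}

\begin{proof}
By \eqref{exact} we have $\Pi\subset U'$. For (a)--(c) we use \eqref{moebius} to move $\Sigma$ into $\CC$.

(a) Suppose that $\int_C\ph K_\mu\,dy$ lies in $U'$, and that the contour $C$ can be shrunk into any neighbourhood of $t$. Then the integral equals
\[
\frac{(x-t)^{\mu-1}}{\Ga(\mu)}\sum_{n\ge0}\frac{(1-\mu)_n}{n!}(x-t)^{-n}\int_C\ph(y)(y-t)^n\,dy\qquad(x\ne t).
\]
Monodromy multiplies this function by scalars, so it is zero by irreducibility. Hence all moments of $\ph$ on $C$ vanish. For a small circle $C$ this proves (a).

(b) Otherwise $u$ has an exponential singularity at some $t$. Let $C$ be the boundary of a small sector at $t$, of opening less than $2\pi$, such that $u$ decays exponentially along the two sides and grows exponentially along the bisector. No boundary terms arise from \eqref{exact}. So the argument in (a) applies, and all moments on $C$ vanish. The Cauchy integral of $\ph$ over $C$ is then zero outside $C$. By the jump formula it equals $\ph$ inside $C$. Hence every $\ph\in U$ is $O(|y-t|^{-1})$ on the bisector, which is false.

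(c) Take $x$ outside a disc which contains $\Sigma$. Then $\PP^1\setminus(\Sigma\cup\{x\})$ retracts onto a star in this disc, whose edges join a base point to small circles round the points of $\Sigma$. A cycle is given by elements $\ph_t\in U$, one on each of the resulting loops, such that the $\chi_t=(T_t-1)\ph_t$ have sum zero.

If all $\chi_t$ vanish, the period is zero by (a). Conversely, suppose that the period is zero. Expansion at $x=\infty$ shows that all moments of the cycle vanish. So its Cauchy integral vanishes on the exterior of the star. The jump of the Cauchy integral across the edge leading to $t$ is $\pm\chi_t$, and therefore all $\chi_t$ vanish.

Thus $\Pi$ is isomorphic to the kernel of the sum map $\bigoplus_t\operatorname{im}(T_t-1)\to U$. The image of this map is a nonzero invariant subspace, so
\[
\dim\Pi=\sum_{t\in\Sigma}\rho_t-2.
\]
At the three singular points of the hypergeometric equation $T_t$ is not scalar, so $\rho_t\ge1$. At the other points $T_t$ is scalar, so $\rho_t\in\{0,2\}$. Hence $\Pi$ is a nonzero invariant subspace of $U'$. It follows that $\Pi=U'$ and $\sum\rho_t=4$, which gives (c).

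(d) By \eqref{transfer}, all periods of the forms $(Q\ph)K_{\mu+m}\,dy$ vanish. If $QU\ne0$, these forms have the same monodromy as the forms $\ph K_\mu\,dy$. Since $\sum\rho_t>2$, they have a cycle with some $\chi_t\ne0$. The Cauchy integral argument in (c) shows that its period is nonzero, a contradiction.
\end{proof}

\subsection{Reduction to a finite linear system}

Let $d,d'\ge0$ and $j$ be integers. From now on put
\begin{equation}\label{data}
i=d'-d,\quad s=a-d,\quad s'=s-\mu,\quad\la=1-c,\quad\om_r(n)=(-n)_r(\la-n)_r.
\end{equation}
We say that $(U,U',\mu)$ is in \emph{normal form} with data $(d,d',j)$ if $c\notin\ZZ_{\le0}$ and
\begin{equation}\label{nf}
U=y^{s'-1}R(y)V(a,b,c),\quad U'=x^{s-1}S(x)V(a',b',c),\quad a'=s'+d',\quad b'=b+j,
\end{equation}
where $R=\sum_{r=0}^dR_ry^r$, $S=\sum_{r=0}^{d'}S_rx^r$ and $R_0=S_0=1$. By \eqref{irr}, none of $s$, $s+\la$, $s'$, $s'+\la$, $b$, $b+\la$ is an integer.

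\begin{Theorem}\label{normal}
Every transmutation is equivalent to one in normal form. For a triple in normal form the following are equivalent:
\begin{enumerate}
\item[\rm(i)] it is a transmutation;
\item[\rm(ii)] formula \eqref{main} holds;
\item[\rm(iii)] identically in $n$,
\begin{equation}\label{system}
\frac1{(s)_d}\sum_{r=0}^dR_r\,\om_r(n)(n+s)_{d-r}(n+b)_{-r}
=\frac1{(s')_{d'}(b)_j}\sum_{r=0}^{d'}S_r\,\om_r(n)(n+s')_{d'-r}(n+b)_{j-r}.
\end{equation}
\end{enumerate}
A transmutation with $d=0$ or $d'=0$ is classical.
\end{Theorem}

\begin{proof}
The coefficient of $y^n$ in $y^rF(a,b;c;y)$ is
\begin{equation}\label{coeff}
\frac{(s)_n(b)_n}{(c)_n\,n!}\,\frac{\om_r(n)(n+s)_{d-r}(n+b)_{-r}}{(s)_d}.
\end{equation}
By \eqref{termwise}, formula \eqref{main} says that multiplication of the $n$-th coefficient by $(s')_n/(s)_n$ sends $RF(a,b;c;\cdot)$ to $SF(a',b';c;\cdot)$. After cancelling $(s')_n(b)_n/((c)_n\,n!)$ this is \eqref{system}. So (ii) and (iii) are equivalent. By Lemma~\ref{suff}(a), (ii) implies (i).

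Suppose (i). Since $T_0-1$ is invertible, a Pochhammer loop round $0$ and $x$ shows that $I^\mu\ph$ is a period for every $\ph\in U$. So the left-hand side of \eqref{main} lies in $U'$. It is $x^{s-1}$ times a power series. Such elements of $U'$ form a line, because the monodromy at $0$ is not scalar. Comparison of leading terms gives (ii).

Now take an arbitrary transmutation. By Lemma~\ref{structure} we may assume that $\rho_0=2$ and $\rho_1=\rho_\infty=1$. The same lemma shows that $u$ is a power weight times a polynomial. It also shows that $U$ contains a nonzero function holomorphic at $1$, and a function $y^{-\mu-1-m}(1+O(1/y))$ at $\infty$ with $m\in\ZZ_{\ge0}$. By \eqref{relabel} we may arrange that $\Re c\ge1$, and that these two functions belong to the exponents $0$ and $a$ of $V(a,b,c)$, respectively. Then $u=y^pR(y)$, where $R$ is a polynomial with $R(0)=1$, and $p+\deg R-a=-\mu-1-m$. With $d=\deg R+m$ this is the first part of \eqref{nf}. Since $\rho_0=2$, we have $s',s'+\la\notin\ZZ$.

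As above, $I^\mu U\subset U'$. The factor in \eqref{termwise} is finite and nonzero for $\tau=s'-1$ and $\tau=s'+\la-1$. So $W=x^{1-s}U'$ has exponents $0,\la$ at $0$. By \eqref{coeff}, $W$ contains a nonzero function $p(\theta)F(s',b-d;c;x)$, where $p$ is a polynomial. The space $V(s',b-d,c)$ is irreducible, so analytic continuation gives an isomorphism
\[
p(\theta)\colon V(s',b-d,c)\to W.
\]
Consequently the elements of $W$ are holomorphic off $0,1,\infty$ and have moderate growth. One nonzero element is holomorphic at $1$, and one is $x^{-s'}$ times a function holomorphic at $\infty$. The exponents at $\infty$ are congruent to $s'$ and $b$ modulo $\ZZ$. Choosing the presentation as before, we obtain $W=S(x)V(a',b',c)$ with a polynomial $S$, where $S(0)=1$, $a'-\deg S-s'\in\ZZ_{\ge0}$ and $b'-b\in\ZZ$. This is the second part of \eqref{nf}.

Finally, \eqref{system} holds trivially for $d=d'=j=0$. Since $U$ and $\mu$ determine $U'$, every transmutation with $d=0$ is classical. If $d'=0$, then (ii) gives $RF(a,b;c;\cdot)=F(s,b';c;\cdot)$. So $U=y^{s-\mu-1}V(s,b',c)$, which is again the classical case.
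\end{proof}

\section{The nine families with polynomial weights}\label{secnine}

\subsection{Existence}

Keep the notation \eqref{data}, and put $e=\max(|i|,|j|)$. For integers $k\ge\max(0,-i)$ define
\[
q_k(t)=\frac{(a-\mu-k+t)_{k+i}\,(b+t)_j}{(a-k+t)_k}.
\]
Let $(E_k)$ be the condition $q_k(0)=q_k(\la)$. For $\la=0$ it is to be read as $\partial_tq_k(0)=0$. Thus $(E_d)$ is \eqref{order} if $c\ne1$.

\begin{Theorem}\label{exist}
Let $\mu\notin\ZZ$, $c\notin\ZZ_{\le0}$ and $d,d'\ge1$. Let $(a,b,c)$ and $(a-\mu+i,b+j,c)$ satisfy \eqref{irr}.
\begin{enumerate}
\item[\rm(a)] If a transmutation with data $(d,d',j)$ exists, then $(E_d)$ holds.
\item[\rm(b)] Let $e\le1$. Suppose that $(E_d)$ holds and that $(E_k)$ fails for $\max(0,-i)\le k<d$, where $k=0$ is omitted if $e=0$. Then a transmutation with data $(d,d',j)$ exists.
\end{enumerate}
In {\rm(b)} the polynomials $R,S$ are unique if $e=1$. If $e=0$, then $R_d$ can be chosen freely and the other coefficients are determined.
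\end{Theorem}

\begin{proof}
Put $D=\max(d,d'-j)$ and multiply \eqref{system} by $(s)_d\,(n+b-D)_D$. It becomes
\begin{equation}\label{poly}
\sum_{r=0}^dR_rp_r=\frac1{q_d(0)}\sum_{r=0}^{d'}S_rp'_r,
\end{equation}
where
\[
p_r=\om_r(n)(n+s)_{d-r}(n+b-D)_{D-r},\qquad p'_r=\om_r(n)(n+s')_{d'-r}(n+b-D)_{D+j-r}.
\]
These are polynomials in $n$ of degree at most
\[
N=D+\max(d,d'+j)=d+d'+e.
\]
We have $\om_{r+1}/\om_r=(n-r)(n-r-\la)$. Neither $p_r/\om_r$ nor $p'_r/\om_r$ vanishes at $n=r$ or $n=r+\la$. For $r\le\min(d,d')$ the quotient $p'_r/p_r$ equals $q_{d-r}(n-r)$. Therefore
\begin{equation}\label{block}
p_r\text{ and }p'_r\text{ are linearly dependent modulo }\om_{r+1}\iff(E_{d-r})\text{ holds.}
\end{equation}
Reduction of \eqref{poly} modulo $\om_1$ proves (a).

For (b), let $H$ be the space of polynomials of degree at most $N$ which are divisible by $\om_1$. Its dimension is $d+d'+e-1$. By $(E_d)$ it contains $p_0-p'_0/q_d(0)$.

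Let $e=1$. The $d+d'$ polynomials $p_r,p'_r$ with $r\ge1$ are linearly independent. Indeed, take the least index $r$ in a nontrivial relation and reduce modulo $\om_{r+1}$. For $r\le\min(d,d')$ this contradicts \eqref{block}. For larger $r$ there is only one polynomial with index $r$, and it is not divisible by $\om_{r+1}$. So these polynomials form a basis of $H$, and \eqref{poly} has a unique solution with $R_0=S_0=1$.

If $e=0$, then $p_d=p'_d=\om_d$. The same argument gives a basis of $H$ after $p_d$ is omitted.
\end{proof}

The proof gives $R$ and $S$ by a triangular recursion with blocks of size two. The freedom for $e=0$ amounts to adding a multiple of the classical formula. If $e\ge2$ and the lower conditions $(E_k)$ fail, the polynomials with $r\ge1$ span a subspace of codimension $e-1$ in $H$. Solvability then means $(E_d)$ together with $e-1$ further equations.

\begin{Corollary}\label{free}
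Fix $(a,b,c)$ satisfying \eqref{irr}. For all $\mu$ outside a countable set, every transmutation $(uV(a,b,c),U',\mu)$ is classical.
\end{Corollary}

\begin{proof}
Passage to the normal form replaces $(a,b,c)$ by one of finitely many triples. A nonclassical transmutation has $d,d'\ge1$. Then $(E_d)$ is a nontrivial polynomial equation for $\mu$.
\end{proof}

\subsection{Completeness}

\begin{Theorem}\label{generic}
Let $a,b,c$ be algebraically independent over $\QQ$, and let $d,d'\ge1$ and $\mu\notin\ZZ$. A transmutation of order $\mu$ with data $(d,d',j)$ exists if and only if
\[
|d'-d|\le1,\qquad|j|\le1,\qquad\text{and $\mu$ satisfies \eqref{order}.}
\]
For such $(d,d',j)$ there are exactly $d'$ orders $\mu$, except that there are $d-1$ if $d'=d$ and $j=0$.
\end{Theorem}

Passage to the normal form preserves algebraic independence. So Theorems~\ref{normal} and~\ref{generic} give all transmutations for such parameters. The integer $d$ is then an invariant of the equivalence class. It counts the zeros of $u$ off $0,1,\infty$ together with the orders of the holomorphic forms at the two points with $\rho_t=1$. Hence the families are infinite and none of their members is classical.

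\begin{proof}
Put
\[
(X_0,X_1)=\begin{cases}\big((b)_j,\ (b+\la)_j\big)&(j\ge0),\\ \big((b+j+\la)_{-j},\ (b+j)_{-j}\big)&(j<0).\end{cases}
\]
Then $X_1/X_0=(b+\la)_j/(b)_j$. If $\la\ne0$ and \eqref{irr} holds, $(E_k)$ is the vanishing of
\[
\Delta_k=(a-\mu-k)_{k+i}(a-k+\la)_kX_0-(a-\mu-k+\la)_{k+i}(a-k)_kX_1\in\QQ[a,b,\la,\mu].
\]
In particular
\[
\Delta_d=(s')_{d'}(s+\la)_dX_0-(s'+\la)_{d'}(s)_dX_1.
\]

\emph{Step 1: the roots of $\Delta_d$.} At $a=d$ the polynomial $\Delta_d$ becomes $(-\mu)_{d'}(\la)_dX_0$. This has the full degree $d'$ in $\mu$, with the simple roots $0,\dots,d'-1$. So $\Delta_d$ has $d'$ simple roots for algebraically independent $a,b,\la$.

Substitute $a=d$ and one of these integer roots in $\Delta_k$, with $k<d$ as in Theorem~\ref{exist}(b). The second term is a nonzero polynomial in $b,\la$. It can cancel against the first only if $j=0$, by the dependence on $b$. Next $i=0$, by the degree in $\la$. Then $k\ge1$, and comparison of the zeros in $\la$ gives $\mu=0$. Hence the resultant in $\mu$ of $\Delta_k$ and $\Delta_d$ is nonzero, where $\Delta_d$ is to be divided by $\mu$ if $e=0$. So $(E_k)$ fails at every root of $\Delta_d$, apart from the root $\mu=0$ for $e=0$.

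Suppose that $s'$, $s'+\la$ or $\mu$ is an integer at some root. With that value substituted, $\Delta_d$ vanishes identically in $s,b,\la$. In the first two cases, putting $s=0$ gives $(s')_{d'}=0$, and then also $(s'+\la)_{d'}=0$. This is impossible. In the third case $j=0$, and $(s-\mu)_{d'}/(s)_d$ is invariant under all translations of $s$. This forces $d'=d$ and $\mu=0$.

So at all other roots $\mu\notin\ZZ$ and the target is irreducible. Theorem~\ref{exist} now gives all assertions except the necessity of $e\le1$.

\emph{Step 2: for $e\ge1$, $\Delta_d$ is a power of $\la$ times a polynomial $\Delta$ which is irreducible over $\CC$.} Use $s,s',b,\la$ as variables. For $\la\ne0$ the polynomials $(s')_{d'}$ and $(s'+\la)_{d'}$ in $s'$ are linearly independent. Their coefficients $(s+\la)_dX_0$ and $(s)_dX_1$ are coprime. So an irreducible factor which does not involve $s'$ must be $\la$. It remains to exclude a splitting into two factors of positive degree in $s'$.

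Let $j\ne0$. Fix generic $\la$ and $b$, and put $\kappa=X_1/X_0$ and $f_m(z)=(z+\la)_m/(z)_m$. The equation $\Delta_d=0$ is the curve $f_d(s)=\kappa f_{d'}(s')$. The zeros and poles of $f_m$ are simple, so its critical values are finite and nonzero. Since $\kappa$ is generic, the two coverings $f_d$ and $\kappa f_{d'}$ of $\PP^1$ have disjoint sets of critical values. The monodromy group of their fibre product is then the product of two transitive groups. Hence the curve is irreducible.

Let $j=0$. By symmetry in $(s,d)$ and $(s',d')$ we may assume $d'>d$. Give $s,s',\la$ the weights $0$, $d'-d$, $d'$. The part of highest weight of $\Delta_d$ is
\[
\la^d(s')^{d'}-\la^{d'}(s)_d.
\]
It has the full degree $d'$ in $s'$. It is irreducible over $\CC(s,\la)$ by Eisenstein's criterion at the prime $s$. So $\Delta_d$ does not split.

\emph{Step 3: specialization to order zero.} Suppose that a transmutation exists with $e\ge2$. Then $(a,b,\la,\mu)$ is a zero of $\Delta$ of transcendence degree $3$ over $\QQ$. At this point the polynomials $p_r,p'_r$ are linearly dependent. Linear dependence is the vanishing of minors in $\QQ[a,b,\la,\mu]$. By Step~2 these minors are divisible by $\Delta$. So the polynomials are dependent at \emph{every} zero of $\Delta_d$ with $\la\ne0$.

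We apply this with $\mu=0$ and new values of $a,b,\la$. Let these satisfy \eqref{irr}, $\la\notin\ZZ$ and
\begin{equation}\label{muzero}
(a)_i(b)_j=(a+\la)_i(b+\la)_j,
\end{equation}
which is $(E_d)$ for $\mu=0$. By \eqref{coeff}, the dependence gives nonzero polynomials $R,S$ with
\[
R(x)F(a,b;c;x)=S(x)F(a+i,b+j;c;x).
\]
By analytic continuation $RV(a,b,c)=SV(a+i,b+j,c)$. The exponent differences at $\infty$ and $1$ must then agree up to sign:
\begin{equation}\label{diffs}
(a-b)^2=(a-b+i-j)^2,\qquad(c-a-b)^2=(c-a-b-i-j)^2.
\end{equation}

We finish by finding admissible values which satisfy \eqref{muzero} but not \eqref{diffs}. Both conditions are symmetric in $(a,i)$ and $(b,j)$, so assume $|j|\ge2$. Choose $a,\la$ algebraically independent.

If $i\ne0$, then \eqref{muzero} equates $X_1/X_0$, a rational function of $b$ of degree $|j|$, to a number transcendental over $\QQ(\la)$. There are $|j|\ge2$ distinct solutions $b$. They are transcendental over $\QQ(\la)$, so \eqref{irr} holds. But \eqref{diffs} allows at most one value of $b$.

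If $i=0$, take a root $b$ of $X_1-X_0$, which has degree $|j|-1\ge1$ in $b$. Neither $b$ nor $b+\la$ is an integer, because $\la$ is transcendental. Since $b$ is algebraic over $\QQ(\la)$, we have $2(a-b)\ne j$. So \eqref{diffs} fails again.
\end{proof}

\begin{Remark}\label{special}
The conclusion $e\le1$ fails for some special parameters. Let $a,b$ be algebraically independent, $c=2b$, and $(d,d',j)=(2,4,0)$. Let $\mu$ be a root of $\Delta_2$. As in Step~1, $\mu\notin\ZZ$ and the target is irreducible. With $z=y/(2-y)$ we have \cite[(15.8.13)]{DLMF}
\[
F(a,b;2b;y)=(1-\tfrac12y)^{-a}F\big(\tfrac12a,\tfrac12a+\tfrac12;b+\tfrac12;z^2\big).
\]
Pass to the variable $z$ by \eqref{moebius}, and look for even polynomial factors of degrees at most $2$ and $4$. Comparison of the coefficients of $z^n$ asks that $(n+s)_2/(s)_2-(n+s')_4/(s')_4$ be a linear combination of
\[
\om_1(n),\qquad\om_1(n)(n+s')_2,\qquad\om_1(n)(n-2)(n-2-\la).
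\]
By $(E_2)$ it is divisible by $\om_1$. The three polynomials are independent unless $2s'+\la+5=0$, and this is excluded because $s'$ is transcendental over $\QQ(\la)$. So there is a transmutation with $e=2$.
\end{Remark}

\section{Power weights and $n$-th derivative formulas}\label{secpower}

For the class of weights used in \cite{Ko} no genericity is needed.

\begin{Theorem}\label{power}
Let $u,v$ be power weights and $\mu\notin\ZZ$. Then $(U,U',\mu)$ is a transmutation if and only if it is equivalent to a triple in the following table.
\begin{center}
\renewcommand\arraystretch{1.3}
\small
\begin{tabular}{|l||l|l|l|}
\hline
family&$U$&$U'$&constraint\\
\hline
\rm I&$y^{c-1}V(a,b,c)$&$x^{c+\mu-1}V(a,b,c+\mu)$&none\\
\rm II&$y^cV(a,b,c)$&$x^{c+\mu}(1-x)V(a+1,b+1,c+\mu+1)$&$c\mu+(c-a)(c-b)=0$\\
\rm III&$y^c(1-y)V(a,1-a,c)$&$x^{c+\mu}(1-x)V(a,1-a,c+\mu)$&$c(c+\mu)=a(a-1)$\\
\hline
\end{tabular}
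\end{center}
For an integer $n\ge2$, the same table with $\mu=-n$ gives, up to equivalence, all pairs with power weights such that $\partial^nU=U'$.
\end{Theorem}

Family I is the classical one. Thus for $n\ge2$ the classical $n$-th derivative formulas are the only ones with power weights and three free parameters.

\begin{proof}
Take $P'=x^2(1-x)^2M'$ and $m=2$ in \eqref{transfer}. For generic members of the three families, \eqref{bateman}, \eqref{exII} and \eqref{exIII} give $QU=0$, as in Lemma~\ref{suff}(a). This is a polynomial condition on the parameters, and each family is an irreducible variety. So it holds for all members. For $\mu\notin\ZZ$ it gives the kernel identity and $P'\Pi=0$. For $\mu=-n$ we have $P'\partial^n=\partial^{n-2}Q$. Then $\partial^nU\subset U'$, with equality because $\partial^n$ is injective on $U$. It remains to prove that $U$ must be as in the table.

First let $\mu\notin\ZZ$. By Lemma~\ref{structure} we have $QU=0$, and we may assume $\rho_1=2$. Write
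\[
P=y^2(1-y)^2M=\sum_{k=0}^2C_k(\theta)y^k,\qquad P'=\sum_{k=0}^2C'_k(\theta-\mu)x^k.
\]
Let the forms $\ph K_\mu\,dy$ have exponents $m_0,\alpha$ at $0$, exponents $m_1,\beta$ at $\infty$, and exponents $\varepsilon_1,\varepsilon_2$ at $1$. At this stage all six are arbitrary complex numbers. The indicial equations give
\begin{gather*}
C_0(t)=(t-m_0)(t-\alpha),\qquad C_2(t)=(t+\mu-1+m_1)(t+\mu-1+\beta),\\
C_1(t+1)=\varepsilon_1\varepsilon_2-C_0(t)-C_2(t+2).
\end{gather*}
By letting \eqref{transfer} act on $y^\tau$ we find $y^2Q=\sum_k\ell_k(\theta)C'_k(\theta)y^k$, where
\[
\ell_0=t(t-1),\qquad\ell_1=(t-1)(t+\mu),\qquad\ell_2=(t+\mu)(t+\mu-1).
\]

The operator $C_2(\theta)y^2Q-(\ell_2C'_2)(\theta)P$ annihilates $U$ and has the form $G_0(\theta)+G_1(\theta)y$. Suppose that it is nonzero. Its leading coefficient has at most a simple zero at $y=1$. By Perron's theorem \cite{Pe}, the solutions holomorphic at such a point have codimension at most one in the space of all solutions. Then $U$ contains a nonzero function holomorphic at $1$, contrary to $\rho_1=2$. So the operator is zero. With $h=\ell_2C'_2/C_2$ we get
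\begin{equation}\label{hC}
hC_k=\ell_kC'_k\qquad(k=0,1,2).
\end{equation}
The $C_k$ have no common zero, since otherwise $P$ would factor. The same holds for the $C'_k$. Hence $h$ is a monic quadratic polynomial which divides $t(t-1)(t+\mu)(t+\mu-1)$. These four linear factors are distinct, so there are six cases. In each of them \eqref{hC} forces the following zeros.
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
$h$&zeros of $C_0$&zeros of $C_1$&zeros of $C_2$\\
\hline
$(t-1)(t+\mu)$&$0$&&$1-\mu$\\
$t(t+\mu)$&$1$&$1$&$1-\mu$\\
$(t-1)(t+\mu-1)$&$0$&$-\mu$&$-\mu$\\
$t(t+\mu-1)$&$1$&$1,\ -\mu$&$-\mu$\\
$(t+\mu)(t+\mu-1)$&$0,\ 1$&$1$&\\
$t(t-1)$&&$-\mu$&$-\mu,\ 1-\mu$\\
\hline
\end{tabular}
\end{center}

In the last two rows the exponents at $0$, respectively $\infty$, differ by one, and the zero of $C_1$ says that there is no logarithm. The local monodromy is then scalar, which is excluded. The first row gives $m_0=m_1=0$. The second gives
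\begin{equation}\label{row2}
(m_0,m_1)=(1,0),\qquad\varepsilon_1\varepsilon_2=\alpha+(\mu+1)(\mu+1+\beta).
\end{equation}
The third gives the same with $0$ and $\infty$ interchanged. The fourth gives
\begin{equation}\label{row4}
(m_0,m_1)=(1,1),\qquad\varepsilon_1\varepsilon_2=\alpha+(\mu+2)(\mu+1+\beta)=\beta+(\mu+2)(\mu+1+\alpha),
\end{equation}
and in particular $\alpha=\beta$.

Now interchange $1$ and $\infty$ by \eqref{moebius}. Then $U=y^\alpha(1-y)^{m_1}V(a,b,c)$, where
\[
\alpha=c-1+m_0,\quad\beta=m_1+c-a-b,\quad\varepsilon_1=a-\alpha-m_1-\mu-1,\quad\varepsilon_2=b-\alpha-m_1-\mu-1.
\]
The first row is family I. Condition \eqref{row2} becomes $c\mu+(c-a)(c-b)=0$. Condition \eqref{row4} becomes $a+b=1$ and $c(c+\mu)=-ab$. These are families II and III.

Finally let $\mu=-n$ and $\partial^nU=U'$. This relation is invariant under \eqref{moebius}, by Bol's identity
\[
\partial^n\big((\gamma y+\delta)^{n-1}\ph\circ\sigma\big)=(\det\sigma)^n(\gamma y+\delta)^{-n-1}(\partial^n\ph)\circ\sigma.
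\]
Since $\partial^{n-2}QU=0$, the space $QU$ consists of polynomials. So $QU=0$ by irreducibility. One of $\rho_0,\rho_1,\rho_\infty$ equals $2$, because integer exponents at all three points would contradict \eqref{irr}. The numbers $0,1,n,n+1$ are distinct, so the argument above applies unchanged.
\end{proof}

\section{Fractional integrals and generalized Stieltjes transforms of the six solutions}\label{secsix}

As in \cite{Ko} we use Kummer's solutions on the real line:
\begin{align*}
w_1&=F(a,b;c;x),&w_2&=|x|^{1-c}F(a-c+1,b-c+1;2-c;x),\\
w_3&=|x|^{-a}F(a,a-c+1;a-b+1;1/x),&w_4&=|x|^{-b}F(b,b-c+1;b-a+1;1/x),\\
w_5&=F(a,b;a+b-c+1;1-x),&w_6&=|1-x|^{c-a-b}F(c-a,c-b;c-a-b+1;1-x).
\end{align*}
Expand $w_3,w_4$ for $x<0$, and $w_5,w_6$ for $0<x<1$, in the basis $w_1,w_2$. By \cite[\S15.10(ii)]{DLMF} the coefficient of $w_1$ in $w_k$ is $\Ga(1-c)\gamma_k$, where
\begin{align*}
\gamma_3&=\frac{\Ga(a-b+1)}{\Ga(a-c+1)\Ga(1-b)},&\gamma_4&=\frac{\Ga(b-a+1)}{\Ga(b-c+1)\Ga(1-a)},\\
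\gamma_5&=\frac{\Ga(a+b-c+1)}{\Ga(a-c+1)\Ga(b-c+1)},&\gamma_6&=\frac{\Ga(c-a-b+1)}{\Ga(1-a)\Ga(1-b)}.
\end{align*}
Write $\gamma'_k$ for these constants at $(a',b',c)$, and $B$ for the beta function.

\begin{Theorem}\label{six}
Take a transmutation in the normal form \eqref{nf}. Suppose that none of $c$, $a-b$, $c-a-b$, $a'-b'$, $c-a'-b'$ is an integer. Then
\begin{equation}\label{sixformula}
\int_J|y|^{s'-1}R(y)\,w_k(y;a,b,c)\,|x-y|^{\mu-1}\,dy=C\,|x|^{s-1}S(x)\,w_l(x;a',b',c)
\end{equation}
in each of the following cases, whenever the integral converges absolutely.
\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c||l|l|l|}
\hline
$k$&$l$&$x$&$J$&$C$\\
\hline
$1$&$1$&$x<1$, $x\ne0$&between $0$ and $x$&$B(s',\mu)$\\
$2$&$2$&$x<1$, $x\ne0$&between $0$ and $x$&$B(s'+1-c,\mu)$\\
$3$&$3$&$x<0$&$(x,0)$&$B(s',\mu)\,\gamma_3/\gamma'_3$\\
$4$&$4$&$x<0$&$(-\infty,x)$&$B(1-s,\mu)\,\gamma_4/\gamma'_4$\\
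$5$&$5$&$x>0$&$(0,x)$&$B(s',\mu)\,\gamma_5/\gamma'_5$\\
$6$&$6$&$0<x<1$&$(x,1)$&$B(1-s,\mu)\,\gamma_6/\gamma'_6$\\
\hline
$4$&$5$&$x>0$&$(-\infty,0)$&$B(s',1-s)\,\gamma_4/\gamma'_5$\\
$6$&$3$&$x<0$&$(0,1)$&$B(s',1-s)\,\gamma_6/\gamma'_3$\\
\hline
\end{tabular}
\end{center}
\end{Theorem}

\begin{proof}
At each endpoint of $J$ the integrand is a sum of non-integer powers times holomorphic functions. So $J$ can be replaced by a cycle, and by Lemma~\ref{structure} the integral lies in $U'$. We identify it by its local behaviour.

The first two rows follow from \eqref{termwise}. In the rows with $l=5$ the integral is holomorphic at $x=1$. In the row with $l=6$ it is $(1-x)^{c-a-b+\mu}$ times a function holomorphic at $1$. In the rows with $l=3$ it is $|x|^{\mu-1}$ times a function holomorphic at $\infty$. For $k=3$ this is seen by the substitution $y\mapsto y/(y-1)$ in \eqref{moebius}, since the form is holomorphic at $y=\infty$. In the row with $l=4$ the integral is $|x|^{s-b-1}$ times a function meromorphic at $\infty$. By our assumptions on $a'-b'$ and $c-a'-b'$, each of these properties singles out the multiples of $|x|^{s-1}Sw_l$ in $U'$.

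To find $C$, compare the coefficients of $|x|^{s-1}$ as $x\to0$. The part of $J$ away from $0$ contributes only integer powers of $x$. A term $|y|^\tau$ in the expansion of the integrand at $0$ contributes integer powers together with $|x|^{\tau+\mu}$ times
\[
B(\tau+1,\mu),\qquad B(-\tau-\mu,\mu)\qquad\text{or}\qquad B(\tau+1,-\tau-\mu).
\]
These three cases occur when $J$ lies between $0$ and $x$, beyond $x$, or on the other side of $0$. Since $s$ and $c$ are not integers, only the term with $\tau=s'-1$ contributes to $|x|^{s-1}$. Its coefficient is $\Ga(1-c)\gamma_k$, while the coefficient of $|x|^{s-1}$ on the right of \eqref{sixformula} is $C\,\Ga(1-c)\gamma'_l$.
\end{proof}

For $d=d'=j=0$ the table gives the fractional integrals and the two generalized Stieltjes transforms of case $a-$ in \cite{Ko}. The other cases there follow by \eqref{relabel} and \eqref{moebius}. The same operations apply to every member of the nine families.

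\end{document}
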